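\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{palatino}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\csp}{\mathbf{c}}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The Lax-Phillips determinant by interpolation from the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $B$ be the Lax-Phillips scattering operator of a hyperbolic surface of finite volume with cusps.
Friedman, Jorgenson and Smajlovi\'c proved that the regularized determinants of $zI-(\frac12 I\pm B)$ exist
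and equal two completed Selberg zeta functions, up to explicit exponential factors. We give a short proof
which uses no integral transform, contour integral or asymptotic expansion. Hadamard's product evaluates the
relevant superzeta functions at large integers, the maximum principle extends the evaluation to every complex $s$,
and the determinant is read off at $s=0$.
\end{abstract}

\section{Introduction}

\subsection{Determinants and the Selberg zeta function}
Let $A$ be an operator with discrete spectrum $\{a_k\}$. When the series $\zeta_A(s)=\sum a_k^{-s}$ can be
continued to a function which is regular at $s=0$, one sets
$$
\det A=\exp(-\zeta_A'(0)).
$$
For the Laplacian $\Delta$ of a compact hyperbolic surface, Sarnak \cite{Sa87} and Voros \cite{Vo87} showed that
$\det(\Delta+z(z-1))$ is the product of the Selberg zeta function $Z(z)$ and an explicit factor built from the Barnes function.

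On a surface with cusps, $\Delta$ has continuous spectrum and this definition does not apply. Friedman, Jorgenson and
Smajlovi\'c \cite{FJS16} use the Lax-Phillips operator $B$ instead, whose spectrum is discrete and records both
eigenvalues and resonances. Their main result, \cite[Theorem 6.2]{FJS16}, evaluates
$\det(zI-(\frac12I\pm B))$ in terms of $Z(z)$ and the scattering determinant $\phi(z)$. It also exhibits $\phi(z)$,
up to an exponential factor, as the quotient of the two determinants.

\subsection{Earlier proofs and related work}
The proof in \cite{FJS16} follows the superzeta method of Voros \cite{Vo87,Vo10}. The sum over the spectrum is written as a
Mellin transform of the third derivative of the logarithm of a completed zeta function. This transform is continued by subtracting an
asymptotic expansion, which comes from the Stirling and Barnes series together with bounds for the derivatives of their
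remainders. The constants in the theorem are coefficients of the expansion. A further argument, by integration by parts and
Taylor subtraction, determines the poles. The same proposition of Voros underlies the later articles \cite{FJS16b,FJS17,FJS20}.

The closest work to ours is \cite[\S4]{FJS17}. There the Mellin transform argument is carried out for every meromorphic $f$ of finite
order whose logarithm is a Dirichlet series, and the superzeta function of $f$ is shown to be entire. That such an $f$ equals the
regularized product over its divisor is contained in a general theorem of Illies \cite{Il01}; see \cite[Theorem 5.1]{De02}.
For the Riemann zeta function, Deninger \cite{De92} derived this from the explicit formula. Treatments by contour integration
can be found in \cite{Vo10} and \cite{FPS25}. None of these results is used below.

\subsection{Our results}
We prove \cite[Theorem 6.2]{FJS16} for all admissible $z$ and with all its constants, together with the continuation to the
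whole $s$-plane and the residues; see Theorem \ref{main}.

The idea is the following. Suppose that $\log f(x)=\sum b_ne^{-\lambda_nx}$ for large $x$, and let $m(\rho)$ be the order of $f$ at $\rho$.
Differentiating $\log f$ a large number $s$ of times, once from Hadamard's product and once from the Dirichlet series, gives
\begin{equation}\label{idea}
\sum_\rho \frac{m(\rho)}{(x-\rho)^{s}}=-\frac1{\Gamma(s)}\sum_n b_n\lambda_n^{s}e^{-\lambda_nx}.
\end{equation}
Both sides make sense for complex $s$, and they grow so slowly that their values at the integers determine them.
The right side is entire, and its derivative at $s=0$ is $-\log f(x)$. The continuation and the determinant are thus obtained at once.
The binomial theorem does the rest: it moves $x$ to an arbitrary $z$, and it shows that the determinant attached to the
trivial zeros and poles is given by the product which defines the Barnes function.

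The tools are classical. The uniqueness statement is an easy case of Carlson's theorem \cite[\S5.81]{Ti39}, a familiar means of
extending identities from the integers; see \cite{FV06} for an application to the Riemann zeta function. The comparison of a shifted
regularized product with a Weierstrass product appears in \cite{Vo87,QHS93,Do95}, and its outcome for the Barnes function
is known from \cite{Va88,Vo87}. Identities of the form \eqref{idea} are also known. For $f(z)=1-e^{-z}$ it is the Lipschitz
summation formula, for the Riemann zeta function it is in \cite{De92}, and in general it is formally the Mellin transform of the
Poisson-Newton formula of \cite{MP13}. Our contribution is to obtain \eqref{idea} by interpolation, and to reduce the
whole theorem to this identity and one binomial expansion. We prove both tools in full. Apart from textbook function theory, we assume only
the standard facts about $Z$, $\phi$ and $B$ which are also the starting point of \cite{FJS16}.

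\subsection{Outline of the paper}
Sections 2 and 3 fix notation and list those facts. Section 4 defines regularized products and proves the two tools.
Section 5 applies them to Dirichlet series and to the Barnes function. The main theorem follows in section 6.

\section{Background material}

\subsection{Basic notation}
Let $M$ be a connected hyperbolic surface of finite volume, with genus $g$, with $\csp\ge1$ cusps and with no elliptic points.
The number
$$
\kappa=\frac{\vol(M)}{2\pi}=2g-2+\csp
$$
is a positive integer. Throughout, $s=\sigma+it$ and $\RR^-=(-\infty,0]$, and complex powers are taken with the principal branch on $\CC\setminus\RR^-$.
A meromorphic function has \emph{order at most} $p$ if it is a quotient of two entire functions of order at most $p$.
We write $\gamma$ for Euler's constant and $\zeta$ for the Riemann zeta function. The only pole of $\zeta$ is at $1$, and
\begin{equation}\label{riemann}
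\zeta(0)=-\tfrac12,\qquad s\,\zeta(1+s)=1+\gamma s+O(s^2)\quad (s\to0).
\end{equation}

\subsection{Gamma function}
For $\lambda>0$ and $\sigma\ge1$ we have
\begin{equation}\label{gamma}
\lambda^{\sigma}e^{-2\lambda}\le\Gamma(\sigma)\le e^{\pi|t|/2}\,|\Gamma(s)|.
\end{equation}
The first inequality holds because
$\lambda^{\sigma}e^{-2\lambda}\le\lambda^{\sigma-1}e^{-\lambda}\le\int_\lambda^\infty u^{\sigma-1}e^{-u}\,du$.
The second follows from the product formula for $\Gamma$, which gives
$$
\left|\frac{\Gamma(\sigma)}{\Gamma(s)}\right|^2=\prod_{n\ge0}\Big(1+\frac{t^2}{(n+\sigma)^2}\Big)
\le\prod_{n\ge0}\Big(1+\frac{t^2}{(n+\frac12)^2}\Big)=\cosh\pi t .
$$

\subsection{Barnes double gamma function}
The Barnes function is defined by
\begin{equation}\label{barnes}
G(1+h)=(2\pi)^{h/2}\exp\Big(-\frac{h+(1+\gamma)h^2}{2}\Big)
\prod_{k\ge1}\Big[\Big(1+\frac hk\Big)\exp\Big(-\frac hk+\frac{h^2}{2k^2}\Big)\Big]^{k}.
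\end{equation}
It is entire of order two, and it satisfies $G(z+1)=\Gamma(z)G(z)$.

\subsection{Selberg zeta function and scattering determinant}\label{selberg}
Let $P$ run through the primitive hyperbolic conjugacy classes of $\pi_1(M)$, and let $\ell_P$ be the length of the corresponding closed geodesic.
These lengths have a positive minimum. For $\Re z>1$, the Selberg zeta function is
\begin{equation}\label{euler}
Z(z)=\prod_P\prod_{n\ge0}\big(1-e^{-(z+n)\ell_P}\big)
=\exp\Big(-\sum_P\sum_{k\ge1}\frac{e^{-k\ell_Pz}}{k(1-e^{-k\ell_P})}\Big),
\end{equation}
and the determinant of the automorphic scattering matrix has the form
\begin{equation}\label{phi}
\phi(z)=\pi^{\csp/2}e^{c_1z+c_2}\Big(\frac{\Gamma(z-\frac12)}{\Gamma(z)}\Big)^{\csp}H(z),
\qquad H(z)=1+\sum_{n\ge2}a(n)u_n^{-2z},
\end{equation}
with $1<u_2<u_3<\cdots$. This formula fixes the constants $c_1$ and $e^{c_2}$, which are those of \cite{FJS16}.
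The series in \eqref{euler} and \eqref{phi} converge absolutely for $\Re z>1$.
The functions $Z$ and $\phi$, and therefore $H$, are meromorphic on $\CC$ of order at most two.
For these facts see \cite{He83,Ve82,Ve90} and \cite[\S2]{MV11}.

\subsection{Complete zeta functions}
As in \cite{FJS16}, put
$$
G_1(z)=\Big(\frac{(2\pi)^zG(z+1)^2}{\Gamma(z)}\Big)^{\kappa}=\big((2\pi)^zG(z)G(z+1)\big)^{\kappa}
$$
and
\begin{equation}\label{complete}
Z_+(z)=\frac{Z(z)}{G_1(z)\Gamma(z-\frac12)^{\csp}},\qquad
Z_-(z)=\phi(z)Z_+(z)=\pi^{\csp/2}e^{c_1z+c_2}\frac{Z(z)H(z)}{G_1(z)\Gamma(z)^{\csp}}.
\end{equation}
By Selberg's description of the divisor of $Z$ (\cite[p.~499]{He83}, \cite[p.~49]{Ve90}), the functions $Z_\pm$ are entire, and
their sets of zeros $N(Z_\pm)$, counted with multiplicity, satisfy $N(Z_-)=1-N(Z_+)$.
The constant eigenfunction of $\Delta$ gives a simple zero of $Z$ at $1$. In particular,
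\begin{equation}\label{zeros}
Z_+(1)=Z_-(0)=0.
\end{equation}

\section{The Lax-Phillips scattering operator}

Compressing the automorphic wave group of $M$ to the orthogonal complement of its incoming and outgoing subspaces gives a semigroup.
Its generator $B$ is the Lax-Phillips operator, and it has compact resolvent \cite{LP76}. We need only its spectrum.
With multiplicities, this is given by
\begin{equation}\label{spec}
\Spec\big(\tfrac12I\pm B\big)=N(Z_\pm);
\end{equation}
see \cite{LP76,PS92}. Let $X_\pm$ be the set of $z\in\CC$ such that $z-\rho\notin\RR^-$ for every $\rho\in N(Z_\pm)$.
For $z\in X_\pm$, the zeta functions and determinants of \cite{FJS16} are
$$
\zeta_B^\pm(s,z)=\sum_{\rho\in N(Z_\pm)}(z-\rho)^{-s}\quad(\sigma>2),\qquad
\det\big(zI-(\tfrac12I\pm B)\big)=\exp\big(-\partial_s\zeta_B^\pm(0,z)\big).
$$
The continuation to $s=0$ which this definition requires is part of what we prove.

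\section{Zeta regularization}

\subsection{Superzeta functions}
Let $p$ be a positive integer, and let $f\not\equiv0$ be meromorphic of order at most $p$. Let $\rho$ run through the zeros and poles of $f$,
and let $m(\rho)$ be the order of $f$ at $\rho$, which is negative at a pole. Let $X_f$ be the set of $z$ such that no $z-\rho$ lies in $\RR^-$.
For $z\in X_f$, the \emph{superzeta function} of $f$ is
$$
\Z_f(s,z)=\sum_\rho m(\rho)(z-\rho)^{-s}.
$$
Thus $\zeta_B^\pm=\Z_{Z_\pm}$. Hadamard's factorization theorem, applied to a numerator and a denominator of $f$, shows that the series converges absolutely
for $\sigma>p$ and that
\begin{equation}\label{hadamard}
(\log f)^{(k)}(z)=(-1)^{k-1}\,\Gamma(k)\,\Z_f(k,z)\qquad\text{for every integer }k>p.
\end{equation}
When $\Z_f(s,z)$ continues meromorphically in $s$ and is regular at $0$, we put $D_f(z)=\exp(-\partial_s\Z_f(0,z))$.

\subsection{Interpolation from the integers}
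We need the following case of Carlson's theorem.

\begin{lem}\label{carlson}
Let $F$ be holomorphic and $O(e^{\pi|t|/2})$ on the closed half-plane $\sigma\ge0$. If $F$ vanishes at $\frac12,\frac32,\frac52,\dots$, then $F\equiv0$.
\end{lem}

\begin{proof}
For a positive integer $N$, the function $F_N(s)=(N/s)^sF(s)/\cos\pi s$ is holomorphic in the half-disc $\sigma>0$, $|s|<N$,
and continuous on its closure. On the boundary,
$$
|(N/s)^s|=(N/|s|)^{\sigma}e^{t\arg s}\le e^{\pi|t|/2}.
$$
The boundary stays at distance at least $\frac12$ from the zeros of $\cos\pi s$, so $1/\cos\pi s=O(e^{-\pi|t|})$ there, uniformly in $N$.
By the maximum principle, $|F_N|\le C$ with $C$ independent of $N$. For real $s\in(0,N)$ this gives $|F(s)|\le C(s/N)^s$.
Letting $N\to\infty$, we see that $F$ vanishes on the positive real axis.
\end{proof}

\subsection{Change of base point}

\begin{lem}\label{shift}
Let $m_k$ be non-zero integers and let $\Re a_k>0$. Assume that $\xi(s)=\sum m_ka_k^{-s}$ converges absolutely for $\sigma>p$.
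Let $h\in\CC$ be such that no $a_k+h$ lies in $\RR^-$. Then for every integer $N\ge p$,
\begin{equation}\label{binomial}
\sum_km_k(a_k+h)^{-s}=\sum_{j=0}^{N}\binom{-s}{j}h^j\,\xi(s+j)+R_N(s)\qquad(\sigma>p),
\end{equation}
where $R_N$ is holomorphic for $\sigma>p-N-1$. Moreover $\exp(-R_p'(0))$ is the Weierstrass product
$$
W(h)=\prod_k\Big[\Big(1+\frac h{a_k}\Big)\exp\sum_{j=1}^p\frac{(-h/a_k)^j}{j}\Big]^{m_k},
$$
which is a meromorphic function of $h$ on $\CC$.
\end{lem}

\begin{proof}
We have $R_N=\sum m_kr_k$, where each
$$
r_k(s)=(a_k+h)^{-s}-a_k^{-s}\sum_{j=0}^N\binom{-s}{j}(h/a_k)^j
$$
is entire. For all but finitely many $k$ we have $|a_k|>2|h|$. Then $a_k$ and $1+h/a_k$ both have positive real part, so
$(a_k+h)^{-s}=a_k^{-s}(1+h/a_k)^{-s}$. The binomial series gives $r_k(s)=O(|a_k|^{-\sigma-N-1})$, locally uniformly in $s$.
Hence $\sum m_kr_k$ converges locally uniformly for $\sigma>p-N-1$.
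For $N=p$ we differentiate term by term at $s=0$. Since $\binom{-s}{j}=(-1)^js/j+O(s^2)$ for $j\ge1$,
$$
-r_k'(0)=\log(a_k+h)-\log a_k+\sum_{j=1}^p\frac{(-h/a_k)^j}{j},
$$
which gives $W(h)$. The product is meromorphic because $\sum|m_k||a_k|^{-p-1}<\infty$.
\end{proof}

\section{Superzeta functions associated to Dirichlet series and to $G$}

\begin{prop}\label{dirichlet}
Let $f$ be meromorphic of order at most $p$. Suppose that, for some real $x_0$,
\begin{equation}\label{hyp}
f(z)=\exp\Big(\sum_nb_ne^{-\lambda_nz}\Big)\quad(\Re z>x_0),\qquad\text{where}\quad
\inf_n\lambda_n>0,\quad\sum_n|b_n|e^{-\lambda_nx_0}<\infty .
\end{equation}
Then for every $z\in X_f$, the function $\Z_f(s,z)$ extends to an entire function of $s$, and $D_f(z)=f(z)$.
\end{prop}

\begin{proof}
We first show that for real $x\ge x_0+2$,
\begin{equation}\label{closed}
\Z_f(s,x)=-\frac1{\Gamma(s)}\sum_nb_n\lambda_n^se^{-\lambda_nx}.
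\end{equation}
The right side is entire, since $\lambda_n^se^{-2\lambda_n}$ is bounded in $n$, locally uniformly in $s$.
By \eqref{hadamard} and termwise differentiation of the series in \eqref{hyp}, the two sides agree at every integer $s>p$.
Both sides are $O(e^{\pi|t|/2})$ for $\sigma\ge p+\frac12$. For the left side this holds because $\Re(x-\rho)\ge2$, so that
$$
|(x-\rho)^{-s}|\le|x-\rho|^{-p-1/2}\,e^{\pi|t|/2}.
$$
For the right side, \eqref{gamma} gives the bound $e^{\pi|t|/2}\sum|b_n|e^{-\lambda_nx_0}$.
Lemma \ref{carlson}, applied to the difference of the two sides at $s+p+\frac12$, proves \eqref{closed}.
Since $1/\Gamma(s)=s+O(s^2)$, it follows that $D_f(x)=f(x)$.

Now fix $x=x_0+2$ and let $z\in X_f$. Apply Lemma \ref{shift} to the entire function $\xi(s)=\Z_f(s,x)$, with $h=z-x$.
As $N$ is arbitrary, \eqref{binomial} shows that $\Z_f(s,z)$ is entire. With $N=p$ it gives
$D_f(z)=e^{Q(z-x)}W(z-x)$ for a polynomial $Q$ independent of $z$. This expression is meromorphic in $z$ on $\CC$, and it equals $f(z)$ for real $z\ge x$.
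Hence it equals $f(z)$ everywhere.
\end{proof}

\begin{prop}\label{propG}
For $z\notin\RR^-$, the function $\Z_G(s,z)$ extends meromorphically to all $s\in\CC$. It is holomorphic apart from at most simple
poles at $s=2$ and $s=1$, with residues $1$ and $1-z$, and
\begin{equation}\label{DG}
D_G(z)=e^{-\zeta'(-1)}(2\pi)^{(1-z)/2}\,G(z).
\end{equation}
\end{prop}

\begin{proof}
Put $h=z-1$. By \eqref{barnes}, $\Z_G(s,z)=\sum_{k\ge1}k(k+h)^{-s}$. So Lemma \ref{shift} applies with $a_k=m_k=k$, $p=2$ and $\xi(s)=\zeta(s-1)$.
For $j\ge2$, the pole of $\xi(s+j)$ at $s=2-j$ is cancelled by a zero of $\binom{-s}{j}$. The terms $j=0,1$ of \eqref{binomial} give the stated poles.
For $N=2$ we have
$$
\Z_G(s,z)=\zeta(s-1)-sh\,\zeta(s)+\tfrac12s(s+1)h^2\,\zeta(s+1)+R_2(s),
$$
so \eqref{riemann} yields
$$
D_G(z)=\exp\Big(-\zeta'(-1)-\frac{h+(1+\gamma)h^2}{2}\Big)W(h).
$$
Since $W(h)$ is the infinite product in \eqref{barnes}, this is \eqref{DG}.
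\end{proof}

\section{Regularized determinant of the operator $B$}

\subsection{The main theorem}

\begin{thm}[Friedman, Jorgenson, Smajlovi\'c]\label{main}
Let $z\in X_\pm$. The function $\zeta_B^\pm(s,z)$ extends meromorphically to all $s\in\CC$. It is holomorphic apart from at most simple poles at
$s=2$ and $s=1$, with residues $-2\kappa$ and $\kappa(2z-1)+\csp$. We have
\begin{equation}\label{det}
\det\big(zI-(\tfrac12I\pm B)\big)=\Upsilon_\pm(z)Z_\pm(z),
\end{equation}
where
\begin{align*}
\Upsilon_+(z)&=\exp\Big[\frac{\vol(M)}{2\pi}\Big(\big(2z-\tfrac12\big)\log(2\pi)+2\zeta'(-1)\Big)+\frac{\csp}{2}\log(2\pi)\Big],\\
\Upsilon_-(z)&=\pi^{-\csp/2}e^{-c_1z-c_2}\,\Upsilon_+(z).
\end{align*}
For $z\in X_+\cap X_-$,
\begin{equation}\label{quotient}
\phi(z)=\pi^{\csp/2}e^{c_1z+c_2}\,\frac{\det\big(zI-(\frac12I-B)\big)}{\det\big(zI-(\frac12I+B)\big)}.
\end{equation}
\end{thm}

\begin{proof}
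Put $f_+=Z$ and $f_-=ZH$. By \eqref{euler}, $Z$ satisfies \eqref{hyp} with any $x_0>1$.
For $H$, choose $x_0>1$ so large that $q=\sum_{n\ge2}|a(n)|u_n^{-2x_0}<1$, and multiply out the series $\log H=-\sum_{j\ge1}(1-H)^j/j$.
The result is a Dirichlet series whose exponents are at least $2\log u_2$, and the absolute values of its terms at $x_0$ sum to $-\log(1-q)$.
Thus Proposition \ref{dirichlet} applies to both $f_+$ and $f_-$.

Write $z_+=z-\frac12$ and $z_-=z$. By \eqref{complete}, $Z_\pm(z)$ is an exponential factor times
$$
f_\pm(z)\,\big(G(z)G(z+1)\big)^{-\kappa}\Big(\frac{G(z_\pm)}{G(z_\pm+1)}\Big)^{\csp}.
$$
Let $z\in X_\pm$. By \eqref{zeros}, neither $z$ nor $z_\pm$ lies in $\RR^-$. So $Z_\pm$ and the four Barnes factors have no zero on the ray $z+[0,\infty)$,
and therefore $z\in X_{f_\pm}$. Adding divisors, we get
$$
\zeta_B^\pm(s,z)=\Z_{f_\pm}(s,z)-\kappa\big[\Z_G(s,z)+\Z_G(s,z+1)\big]+\csp\big[\Z_G(s,z_\pm)-\Z_G(s,z_\pm+1)\big].
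$$
The continuation and the residues now follow from Propositions \ref{dirichlet} and \ref{propG}. The same propositions give $D_{f_\pm}(z)=f_\pm(z)$ and
$$
\big(D_G(z)D_G(z+1)\big)^{-\kappa}=\frac{e^{2\kappa\zeta'(-1)}(2\pi)^{\kappa(2z-1/2)}}{G_1(z)},\qquad
\frac{D_G(z_\pm)}{D_G(z_\pm+1)}=\frac{\sqrt{2\pi}}{\Gamma(z_\pm)}.
$$
Therefore
$$
\det\big(zI-(\tfrac12I\pm B)\big)=\Upsilon_+(z)\,\frac{f_\pm(z)}{G_1(z)\Gamma(z_\pm)^{\csp}},
$$
which is \eqref{det} by \eqref{complete}. Dividing the two cases of \eqref{det} gives \eqref{quotient}.
\end{proof}

\subsection{The special value $Z'(1)$}
The operator $\frac12I-B$ has a simple eigenvalue $0$. Omitting the term $(z-1)^{-s}$ from $\zeta_B^+(s,z)$ divides the determinant by $z-1$.
Accordingly, the reduced determinant of \cite{FJS16} is
$$
{\det}^*\big(\tfrac12I-B\big)=\lim_{z\to1}\frac{\det\big(zI-(\frac12I+B)\big)}{z-1},
$$
with the limit taken in $X_+$.

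\begin{cor}
We have
$$
{\det}^*\big(\tfrac12I-B\big)=2^{\csp/2}\exp\Big[\frac{\vol(M)}{2\pi}\Big(2\zeta'(-1)+\frac12\log(2\pi)\Big)\Big]Z'(1).
$$
\end{cor}

\begin{proof}
By \eqref{det}, the limit is $\Upsilon_+(1)Z'(1)/\big(G_1(1)\Gamma(\frac12)^{\csp}\big)$. Here $G_1(1)=(2\pi)^\kappa$ and $\Gamma(\frac12)=\sqrt\pi$.
\end{proof}

\begin{rem}
Theorem 6.6 of the arXiv version of \cite{FJS16} has $\frac32\log(2\pi)$ in place of $\frac12\log(2\pi)$. The difference is the factor $G_1(1)$,
which is dropped in the last step of the proof there. The coefficient $\frac12$ agrees with the formula
${\det}^*\Delta=Z'(1)\exp[\kappa(2\zeta'(-1)-\frac14+\frac12\log(2\pi))]$ of \cite{Sa87} for compact surfaces.
\end{rem}

\end{document}
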